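\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the characterization of rectifiability\\ via Lusin type approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchese and Merlo showed that the Radon measures on $\R^n$ with respect to which every Lipschitz function has a Lusin type approximation of class $C^1$ are exactly the sums of rectifiable measures of dimensions $0,\dots,n$. We give a short proof, based on Brenier's theorem and Baire's theorem. It does not use the decomposability bundle, tangent measures, or the De Philippis--Rindler theorem.
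\end{abstract}

\section{Introduction}

By the theorems of Rademacher and Whitney, a Lipschitz function on $\R^n$ can be made $C^1$ by changing it on a set of arbitrarily small Lebesgue measure. We say that a positive Radon measure $\mu$ on $\R^n$ has the \emph{Lusin property} if it can replace Lebesgue measure in this statement. That is, given a Lipschitz function $f:\R^n\to\R$ and $\varepsilon>0$, there is $g\in C^1(\R^n)$ with
$$\mu(\{f\neq g\})<\varepsilon.$$

Rectifiable measures inherit this property from Lebesgue measure. Marchese \cite{Mar} showed that it can fail for other measures, and Marchese and Merlo then determined exactly when it holds. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]\label{t:main}
A positive Radon measure $\mu$ on $\R^n$ has the Lusin property if and only if $\mu=\mu_0+\dots+\mu_n$, where $\mu_k$ is a $k$-rectifiable measure for each $k$.
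\end{theorem}

The difficult implication is that the Lusin property forces rectifiability. The proof in \cite{MM} stratifies $\mu$ by the dimension of the decomposability bundle of \cite{AM}. It applies the structure theorem of De Philippis and Rindler \cite{DPR} and a rectifiability criterion of Preiss \cite{Preiss} for tangent measures. It then refines the construction of non-differentiable functions of \cite{AM}, which rests on the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

We replace these steps by a descent on the dimension, Proposition \ref{p:descent}: if $\mu$ has the Lusin property and charges an $\Haus^k$-null part of a $k$-dimensional Lipschitz graph, then it charges a $(k-1)$-dimensional Lipschitz graph. On a graph of least dimension, $\mu$ must therefore be absolutely continuous. To prove the proposition, we first use Brenier's theorem to build uniformly small $1$-Lipschitz vector fields with divergence at least $1$ on a compact null set. Convex combinations of their components give small functions whose gradients converge to a non-zero field $a$. Baire's theorem then produces a function with gradient close to $a$ which is almost flat on a set of positive measure. Locally, this set is almost orthogonal to $a$, and so it loses one dimension. Apart from Brenier's theorem, only standard facts of real, convex and functional analysis are used.

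\medskip

Several ingredients have precedents. The closest one to Lemma \ref{l:field} is G\'asp\'ar's solution of Laczkovich's problem \cite[Theorem 1.10 and Corollary 1.15]{Gaspar}. There a compact null set is collapsed by the proximal map of a convex function with small Lipschitz constant, which sends the set to points where that function is not differentiable. Our map $J$ is of this kind, and we claim no priority for the existence of such maps. G\'asp\'ar obtains the convex function from Brouwer's theorem and his theory of generalized strips. We obtain it directly from a Brenier potential, through the regularization of Lasry and Lions \cite{LL} and a volume comparison familiar from the Monge--Amp\`ere equation.

Lemma \ref{l:scalar} is our substitute for width functions. It is a form of the non-closability of the gradient with respect to singular measures, proved by other means in \cite{ABM}; see also \cite{DMM} for the divergence. Limits of gradients of small equi-Lipschitz functions go back at least to \cite{BCJ}, and in \cite[\S 5.2]{AAB} they are used for a short construction of non-differentiable functions. The idea of combining cut-off perturbations with Baire's theorem comes from \cite{AM,MM}. Here we apply it to a different space and a different family of closed sets, so that no incremental ratios need to be followed across scales. For related recent criteria of rectifiability, in terms of affine approximation and under density assumptions, see \cite{Merlo,Bate}.

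\section{Notation and preliminaries}

We write $B(x,r)$ and $U(x,r)$ for closed and open balls, $\Leb^k$ for Lebesgue measure, $\Haus^k$ for Hausdorff measure, and $\mu\res E$ for the restriction of $\mu$ to $E$. The set of $k$-dimensional linear subspaces of $\R^n$ is $\Gr(k,n)$, and $p_V$ is the orthogonal projection onto $V$.

\begin{definition}[Rectifiable sets and measures]
Let $0\leq k\leq n$. A subset of $\R^n$ is \emph{$k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover it up to an $\Haus^k$-null set. A Radon measure $\mu$ is \emph{$k$-rectifiable} if $\mu\ll\Haus^k\res R$ for some $k$-rectifiable set $R$.
\end{definition}

\begin{definition}[Graphs]
A set $S\subset\R^n$ is a \emph{$k$-graph} if there are $V\in\Gr(k,n)$ and $\lambda\in(0,1]$ such that
\begin{equation}\label{e:graph}
|p_V(x-y)|\geq\lambda|x-y|\qquad\text{for all }x,y\in S.
\end{equation}
\end{definition}

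In this case the inverse of $p_V|_S$ extends to a Lipschitz map $\Phi:V\to\R^n$, so $S$ is $k$-rectifiable. Every set is an $n$-graph, and a $0$-graph has at most one point.

The next two classical facts are needed only for the easy implication; see \cite[3.1.16]{Federer} and \cite[Lemma 11.1]{Simon}.

\begin{theorem}\label{t:classical}
\textup{(i)} The measure $\Leb^k$ on $\R^k$ has the Lusin property.

\textup{(ii)} Up to an $\Haus^k$-null set, every $k$-rectifiable set is covered by countably many $k$-dimensional $C^1$ submanifolds, and hence by countably many $k$-graphs.
\end{theorem}

We use Brenier's theorem \cite{Brenier,McCann} in the following special case. No regularity theory is required.

\begin{theorem}[Brenier]\label{t:brenier}
Let $\Omega\subset\R^k$ be non-empty, bounded and open, and let $D=U(0,\varepsilon)\subset\R^k$. There is a convex $\varepsilon$-Lipschitz function $u:\R^k\to\R$ such that
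\begin{equation}\label{e:push}
\frac{\Leb^k(\{x\in\Omega:\nabla u(x)\in A\})}{\Leb^k(\Omega)}=\frac{\Leb^k(A\cap D)}{\Leb^k(D)}\qquad\text{for every Borel set }A.
\end{equation}
\end{theorem}

The usual statement allows $u$ to take the value $+\infty$ outside $\Omega$. To get the form above, replace $u$ by the supremum of its tangent affine functions at the points of $\Omega$ where $\nabla u$ exists and belongs to $D$. This does not change the gradient at those points.

Finally, we recall the \emph{proximal map} \cite{Moreau} of a convex $\varepsilon$-Lipschitz function $v:\R^k\to\R$. For $x\in\R^k$, let $J(x)$ be the unique minimizer of $y\mapsto v(y)+\frac12|x-y|^2$. The optimality condition says that
\begin{equation}\label{e:prox}
G(x):=x-J(x)\quad\text{is a subgradient of $v$ at $J(x)$.}
\end{equation}
Hence $|G|\leq\varepsilon$. Moreover $\langle G(x)-G(x'),J(x)-J(x')\rangle\geq0$, by monotonicity of subgradients. Since $G+J$ is the identity, it follows that both $G$ and $J$ are $1$-Lipschitz.

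\section{Construction of lower dimensional graphs}

This section is devoted to the following statement.

\begin{proposition}\label{p:descent}
Let $\mu$ be a positive Radon measure on $\R^n$ with the Lusin property, and let $1\leq k\leq n$. If $K$ is a compact $k$-graph with $\mu(K)>0$ and $\Haus^k(K)=0$, then $K$ contains a compact $(k-1)$-graph of positive $\mu$-measure.
\end{proposition}

We need two lemmas, neither of which involves the Lusin property.

\begin{lemma}\label{l:field}
Let $k\geq1$, let $N\subset\R^k$ be compact with $\Leb^k(N)=0$, and let $\varepsilon>0$. There is a smooth $1$-Lipschitz map $F:\R^k\to\R^k$ such that $|F|\leq\varepsilon$ on $\R^k$ and $\dive F\geq1$ on $N$.
\end{lemma}

\begin{proof}
Let $D=U(0,\varepsilon)$. Choose a non-empty bounded open set $\Omega\supset N$ with $3^k\Leb^k(\Omega)<\Leb^k(D)$, and let $u$ be given by Theorem \ref{t:brenier}.

\smallskip
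\emph{Step 1. There are no $x\in\Omega$ and $q\in\R^k$ such that}
\begin{equation}\label{e:touch}
w(z):=u(z)-u(x)-\langle q,z-x\rangle\leq\tfrac12|z-x|^2\qquad\text{for all }z\in\R^k.
\end{equation}
Suppose there are. Since $w$ is convex and $w(x)=0$, we also have $w(z)\geq-w(2x-z)\geq-\frac12|z-x|^2$. Fix $r>0$ with $B(x,r)\subset\Omega$. If $u$ is differentiable at $z\in B(x,r)$ and $|\xi|=r$, then
$$\langle\nabla u(z)-q,\xi\rangle\leq w(z+\xi)-w(z)\leq 2r^2+\tfrac12r^2\leq3r^2.$$
Thus $\nabla u$ maps almost all of $B(x,r)$ into $B(q,3r)$. By \eqref{e:push} this gives $r^k/\Leb^k(\Omega)\leq(3r)^k/\Leb^k(D)$, contrary to the choice of $\Omega$.

\smallskip
\emph{Step 2. Collapsing $\Omega$.} Define
$$v(y):=\max_{z\in\R^k}\big(u(z)-\tfrac12|z-y|^2\big)=\max_{\xi\in\R^k}\big(u(y+\xi)-\tfrac12|\xi|^2\big).$$
The maximum is attained because $u$ is Lipschitz, and the second expression shows that $v$ is convex and $\varepsilon$-Lipschitz. Let $J$ be its proximal map, and let $G$ be as in \eqref{e:prox}. We claim that $\Leb^k(J(\Omega))=0$.

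Suppose that $v$ is differentiable at $y=J(x)$. Then $\nabla v(y)=x-y$ by \eqref{e:prox}. Let $z_0$ attain the first maximum defining $v(y)$. The function $y'\mapsto u(z_0)-\frac12|z_0-y'|^2$ lies below $v$ and equals it at $y$, so we also have $\nabla v(y)=z_0-y$. Hence $z_0=x$, which means that
$$u(z)-\tfrac12|z-y|^2\leq u(x)-\tfrac12|x-y|^2\qquad\text{for all }z\in\R^k.$$
This is \eqref{e:touch} with $q=x-y$, so $x\notin\Omega$. Therefore $v$ is differentiable at no point of $J(\Omega)$, and the claim follows from Rademacher's theorem.

\smallskip
\emph{Step 3. The divergence.} By Step 2 and the area formula, $\det DJ=0$ almost everywhere in $\Omega$. At such a point, compute the trace of $DJ$ in an orthonormal basis containing a vector of its kernel. Since $J$ is $1$-Lipschitz, the trace is at most $k-1$. Hence $\dive G\geq1$ almost everywhere in $\Omega$. As $G$ is $1$-Lipschitz and $|G|\leq\varepsilon$, we can take for $F$ a standard mollification of $G$ at a scale smaller than the distance from $N$ to $\R^k\setminus\Omega$.
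\end{proof}

\begin{lemma}\label{l:scalar}
Let $\mu$ be a positive Radon measure on $\R^n$, and let $V\in\Gr(k,n)$ with $k\geq1$. Let $K$ be compact, with $\mu(K)>0$ and $\Haus^k(p_V(K))=0$. Then there are a compact set $K'\subset K$ with $\mu(K')>0$, a continuous map $a:K'\to V\setminus\{0\}$, and smooth $1$-Lipschitz functions $f_j:\R^n\to\R$ such that
$$\|f_j\|_\infty\leq 1/j\qquad\text{and}\qquad\nabla f_j\to a\ \text{ uniformly on }K'.$$
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $V=\R^k\times\{0\}$. Let $F_j=(F_j^1,\dots,F_j^k)$ be given by Lemma \ref{l:field} with $N=p_V(K)$ and $\varepsilon=1/j$. Then $\sum_{i=1}^k\partial_i(F_j^i\circ p_V)\geq1$ on $K$. So there is an index $i$ such that, after passing to a subsequence, the functions $u_j:=F^i_j\circ p_V$ satisfy
$$\int_K\partial_iu_j\,d\mu\geq\frac{\mu(K)}{k}\qquad\text{for all }j.$$
These functions are smooth and $1$-Lipschitz, $\|u_j\|_\infty\leq1/j$, and $\nabla u_j$ takes values in $V$. Along a further subsequence, $\nabla u_j$ converges weakly in $L^2(\mu\res K;V)$ to some $a$. By the inequality above, $\mu(K\cap\{a\neq0\})>0$.

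By Mazur's lemma, there are finite convex combinations $f_j$ of $\{u_m:m\geq j\}$ with $\nabla f_j\to a$ strongly in $L^2(\mu\res K;V)$. Passing to a subsequence once more, we have convergence $\mu$-almost everywhere on $K$. By Egorov's theorem and inner regularity, the convergence is uniform on a compact set $K'\subset K\cap\{a\neq0\}$ of positive measure. In particular $a$ is continuous on $K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:descent}]
Let $V$ and $\lambda$ be as in \eqref{e:graph} for the set $K$. Since $\Haus^k(p_V(K))=0$, Lemma \ref{l:scalar} applies, and we rename $K'$ as $K$. Note that $|a|\leq1$, and set
$$\eta:=\frac{\lambda}{8}\min_K|a|\in(0,1).$$
For $s\in\{0,1\}$, let $Y_s$ be the set of bounded functions $h\in C^1(\R^n)$ such that
$$\sup_{\R^n}|\nabla h|\leq4\qquad\text{and}\qquad\max_K|\nabla h-sa|<\eta.$$
Let $X$ be the closure of $Y_0\cup Y_1$ in the supremum norm. It is a complete metric space, it contains $0$, and its elements are $4$-Lipschitz.

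\smallskip
\emph{Step 1. Each of $Y_0$ and $Y_1$ is dense in $X$.} It suffices to approximate any $h\in Y_s$ by elements of $Y_{1-s}$. The open set $\{|\nabla h|<2\}$ contains $K$. Choose a smooth function $\chi:\R^n\to[0,1]$ with compact support in this open set and equal to $1$ near $K$, and put
$$h_j:=h+(1-2s)\chi f_j.$$
Then $h_j\to h$ uniformly. Outside $\supp\chi$ we have $\nabla h_j=\nabla h$, while on $\supp\chi$ we have $|\nabla h_j|\leq2+1+\|\nabla\chi\|_\infty/j$. On $K$,
$$\nabla h_j-(1-s)a=(\nabla h-sa)+(1-2s)(\nabla f_j-a),$$
and the last term tends to $0$ uniformly. Hence $h_j\in Y_{1-s}$ for large $j$.

\smallskip
\emph{Step 2. A countable closed cover of $X$.} For each polynomial $P$ on $\R^n$ with rational coefficients, let $X_P$ be the set of $f\in X$ such that
$$f-P\ \text{ is $\eta$-Lipschitz on some compact set $E\subset K$ with }\ \mu(E)\geq\tfrac23\mu(K).$$
These sets cover $X$. Indeed, given $f\in X$, the Lusin property provides $g\in C^1(\R^n)$ such that the compact set $E=K\cap\{f=g\}$ has measure at least $\frac23\mu(K)$. By the $C^1$ version of Weierstrass' theorem, there is $P$ with $|\nabla g-\nabla P|\leq\eta$ on a ball containing $K$. Then $f\in X_P$.

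To see that $X_P$ is closed, let $\varphi_i\in X_P$ converge uniformly to $\varphi$, and let $E_i$ be corresponding compact sets. A subsequence of $(E_i)$ converges in the Hausdorff distance to a compact set $E\subset K$. Every neighbourhood of $E$ contains some $E_i$, so $\mu(E)\geq\frac23\mu(K)$ by outer regularity. Along the subsequence, any two points of $E$ are limits of points of $E_i$, so $\varphi-P$ is $\eta$-Lipschitz on $E$.

\smallskip
\emph{Step 3. Conclusion.} By Baire's theorem, some $X_P$ has non-empty interior in $X$. By Step 1, it contains a function $h_0\in Y_0$ and a function $h_1\in Y_1$. Let $E_0$ and $E_1$ be corresponding compact sets, and put $E:=E_0\cap E_1$ and $h:=h_1-h_0$. Then
$$\mu(E)\geq\tfrac13\mu(K),\qquad h\text{ is $2\eta$-Lipschitz on }E,\qquad|\nabla h-a|<2\eta\ \text{ on }K.$$
Choose $x_0\in\supp(\mu\res E)\subset K$, and let $b:=a(x_0)\in V\setminus\{0\}$. Since $\nabla h$ is continuous, $|\nabla h-b|<2\eta$ on some ball $B(x_0,r)$, so $h-\langle b,\cdot\rangle$ is $2\eta$-Lipschitz on this ball. The compact set $S:=E\cap B(x_0,r)$ has positive measure, and for $x,y\in S$ we have
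$$|\langle b,x-y\rangle|\leq4\eta|x-y|\leq\frac{\lambda}{2}\,|b|\,|x-y|.$$
The space $W:=V\cap b^\perp$ has dimension $k-1$, and by \eqref{e:graph}
$$|p_W(x-y)|\geq|p_V(x-y)|-\frac{|\langle b,x-y\rangle|}{|b|}\geq\frac{\lambda}{2}|x-y|\qquad\text{for all }x,y\in S.$$
Thus $S$ is a $(k-1)$-graph.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Suppose first that $\mu=\mu_0+\dots+\mu_n$, with $\mu_k$ a $k$-rectifiable measure. Fix a Lipschitz function $f$ and $\varepsilon>0$. Let $S$ be a $k$-graph over $V$, and let $\Phi:V\to\R^n$ be a Lipschitz extension of $(p_V|_S)^{-1}$. By Theorem \ref{t:classical}(i), there are countably many functions $\psi_m\in C^1(V)$ such that, at $\Haus^k$-almost every point of $V$, the function $f\circ\Phi$ agrees with one of them. (For $k=0$ a constant will do.) Since $\Phi$ is Lipschitz, at $\Haus^k$-almost every point of $S$ the function $f$ agrees with one of the functions $\psi_m\circ p_V$. By Theorem \ref{t:classical}(ii), we thus obtain countably many $g_j\in C^1(\R^n)$ such that the closed sets $\{f=g_j\}$ cover $\mu$-almost all of $\R^n$.

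Partition $\R^n$ into half-open unit cubes $Q_1,Q_2,\dots$. By inner regularity, each $Q_m$ contains finitely many disjoint compact sets which cover it up to $\mu$-measure less than $2^{-m}\varepsilon$, and on each of which $f$ agrees with some $g_j$. Together these sets form a locally finite disjoint family $(C_l)$, with $f=g_{j(l)}$ on $C_l$. Choose smooth functions $\chi_l$ which equal $1$ on $C_l$, vanish on the other sets of the family, and are supported within distance $1$ of $C_l$. The locally finite sum $g:=\sum_l\chi_lg_{j(l)}$ is of class $C^1$ and equals $f$ on $\bigcup_lC_l$. Hence $\mu(\{f\neq g\})<\varepsilon$.

\medskip

Suppose now that $\mu$ has the Lusin property. Call a compact set $K$ \emph{good} if $\mu(K)>0$ and, for some $k$, the set $K$ is a $k$-graph and $\mu\res K\ll\Haus^k$. We claim that every Borel set $A$ with $\mu(A)>0$ contains a good set.

Let $k$ be the least integer such that $A$ contains a compact $k$-graph $K$ with $\mu(K)>0$. It exists because every compact set is an $n$-graph. If $k=0$, then $K$ is a single point and is good. If $k\geq1$ and $\mu\res K$ were not absolutely continuous with respect to $\Haus^k$, then $K$ would contain a compact $\Haus^k$-null set of positive $\mu$-measure. Proposition \ref{p:descent}, applied to this set, would contradict the minimality of $k$. So $K$ is good, and the claim is proved.

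Take a maximal family of pairwise disjoint good sets. It is countable because $\mu$ is $\sigma$-finite, and by the claim it covers $\mu$-almost all of $\R^n$. Assign to each member one integer $k$ for which it is good, and let $R_k$ be the union of the members assigned $k$. Then $R_k$ is a $k$-rectifiable Borel set, $\mu_k:=\mu\res R_k\ll\Haus^k\res R_k$, and $\mu=\mu_0+\dots+\mu_n$. \qed

\end{document}
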